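\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HC}{\operatorname{HC}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\MUCZ}{\mu_{\scriptscriptstyle\mathrm{CZ}}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The mean Euler characteristic formula]{A short proof of the mean Euler characteristic formula for asymptotically finite contact manifolds}
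\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Espina's formula for the mean Euler characteristic of an asymptotically finite contact manifold. Each partial alternating sum of contact Betti numbers is exactly a signed count of closed Reeb orbits, and the formula follows, with an explicit error term, by counting terms of arithmetic progressions. The original argument tacitly assumes that non-zero mean indices do not converge to zero. We show that this is automatic in dimensions three and five, and that without it the formula fails on every standard sphere of higher dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The mean Euler characteristic (MEC), introduced by van Koert \cite{VK}, is an invariant which is defined through contact homology but can often be computed without knowing the differential. Ginzburg and Kerman \cite{GK} expressed it through the mean indices of the simple closed orbits of a non-degenerate Reeb flow, when these orbits are finite in number. Their formula has precursors in the work of Ekeland and Hofer \cite{EH}, Rademacher \cite{Ra} and Viterbo \cite{Vi}. It was later carried over to equivariant symplectic homology \cite{Ka} and to degenerate orbits \cite{GG,HM}. The main theorem of Espina's paper, \cite[Theorem 1.1]{Es}, extends the formula to \emph{asymptotically finite} contact manifolds. Here one has a sequence of contact forms $\alpha_r$, and a fixed number of simple orbits accounts for all orbits of $\alpha_r$ with degree in $[-d_r,d_r]$, where $d_r\to\infty$.

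Our aim is to simplify the proof of that theorem. The argument in \cite{Es}, modelled on \cite{GK}, truncates the complex of $\alpha_r$ at degree $d_r$ and estimates the Euler characteristic of the truncation. It then compares the homology of the truncation with contact homology. This is a second estimate, and it requires a bound on the chain groups which is uniform in $r$. Finally, the form and the cut-off are sent to infinity together.

We keep the central idea of \cite{GK}, which is to count iterates by their mean indices, but we need only one estimate. A partial alternating sum of Betti numbers is \emph{equal} to the signed count of the generators in the same range of degrees, once some generators of the two extreme degrees are discarded. The count by mean indices is insensitive to what happens in these two degrees, so it does not matter how many are discarded. This removes the truncated homology, the uniform bound and the comparison step. We also hold the cut-off fixed while $r\to\infty$, so that the quantity being computed does not move. As a result we obtain convergence over all cut-offs, with a rate, whereas the computation in \cite{Es} treats only the cut-offs $d_r$.

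\subsection{Main results}
Let $(M^{2n-1},\xi)$, $n\geq2$, be a closed contact manifold with $c_1(\xi)=0$ and cylindrical contact homology $\HC_*(M,\xi)$. Put
\[
E^\pm(N)=\sum_{l=2n}^{N}(-1)^l\dim\HC_{\pm l}(M,\xi),
\qquad
\chi^\pm(M,\xi)=\lim_{N\to\infty}\frac{E^\pm(N)}{N},
\]
whenever these expressions make sense. Any larger starting degree gives the same limits. The MEC is $\chi=(\chi^++\chi^-)/2$.

An asymptotically finite manifold comes with finitely many sequences of \emph{principal orbits} $\gamma_i(r)$; see Definition \ref{def:AF}. Each sequence has a sign $\sigma_i$, an asymptotic mean index $\Delta_i=\lim_r\Delta(\gamma_i(r))$, and a type $\tau_i$. We have $\tau_i=1$ if all iterates are good, and $\tau_i=2$ if only the odd ones are. Consider the following condition, which is vacuous when no $\Delta_i$ vanishes.
\begin{itemize}
\item[(Z)] If $\Delta_i=0$, then $\Delta(\gamma_i(r))=0$ for all large $r$.
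\end{itemize}

\begin{theorem}[Espina's MEC formula]\label{thm:main}
Let $(M^{2n-1},\xi)=\{(M,\alpha_r)\}$ be asymptotically finite, where no $\alpha_r$ has a closed Reeb orbit of degree $-1$, $0$ or $1$. If $n\geq4$, assume \textup{(Z)}. Then $\HC_l(M,\xi)$ is finite dimensional for $|l|\geq2n$, both limits $\chi^\pm(M,\xi)$ exist, and
\begin{equation}\label{eq:MEC}
\chi^\pm(M,\xi)={\sum}^{\pm}\frac{\sigma_i}{\tau_i|\Delta_i|},
\end{equation}
the sum being taken over all $i$ with $\pm\Delta_i>0$. Moreover, for every $N>2n$,
\begin{equation}\label{eq:rate}
\big|E^\pm(N)-N\chi^\pm(M,\xi)\big|\leq{\sum}^{\pm}\Big(1+\frac{6n}{\tau_i|\Delta_i|}\Big).
\end{equation}
\end{theorem}

Condition (Z) does not appear in the statement of \cite[Theorem 1.1]{Es}. It is used in the proof there, when the reciprocal of each non-zero $\Delta(\gamma_i(r))$ is replaced by the reciprocal of $\Delta_i$. Thus Theorem \ref{thm:main} covers the cases treated by that proof; see also Remark \ref{rmk:one-sided}. We do not prove the statement with (Z) omitted for $n\geq4$, because it is false.

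\begin{theorem}\label{thm:sharp}
For every $n\geq4$, the standard contact sphere $S^{2n-1}$ carries an asymptotically finite sequence of contact forms, with no closed Reeb orbits of degree $-1$, $0$ or $1$, for which
\[
{\sum}^{+}\frac{\sigma_i}{\tau_i\Delta_i}>\frac12=\chi^+(S^{2n-1},\xi_{\mathrm{st}}).
\]
\end{theorem}

\begin{remark}
The denominators in \cite{Es,GK} are printed without absolute values. With the above definition of $\chi^-$, which is also theirs, the absolute values are needed: $1/(\tau_i|\Delta_i|)$ is a number of generators per unit of degree.
\end{remark}

\begin{remark}
As in \cite{Es,GK}, the existence and invariance of contact homology are part of the setting. The proof of \eqref{eq:MEC} under (Z) uses nothing about the differential except that it has degree $-1$ and square zero. It therefore applies verbatim to the variants considered in \cite{Es}, namely linearized contact homology and non-contractible orbits graded by a section of the squared determinant bundle. The surgery and Morse--Bott theorems of \cite{Es} are separate results, which we neither use nor discuss.
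\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts that we need. Section \ref{sec:AF} contains the definition of asymptotic finiteness and the whole proof of Theorem \ref{thm:main}. Section \ref{sec:examples} plays no role in that proof. Its purpose is to establish Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

Following \cite{Es}, in this section and the next we take all closed Reeb orbits to be non-degenerate and contractible.

\subsection{Indices of closed Reeb orbits}
A closed orbit $\gamma$ has a Conley--Zehnder index $\MUCZ(\gamma)$, a mean index $\Delta(\gamma)$, a degree $|\gamma|=\MUCZ(\gamma)+n-3$ and a sign $\sigma(\gamma)=(-1)^{|\gamma|}$. By \cite{Lo,SZ}, we have $\Delta(\gamma^k)=k\Delta(\gamma)$ and $|\MUCZ(\gamma)-\Delta(\gamma)|<n-1$. Hence
\begin{equation}\label{eq:index}
-2<|\gamma|-\Delta(\gamma)<2n-4.
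\end{equation}
In particular, the degree and the mean index differ by less than $2n$.

The sign of $\gamma^k$ depends only on the parity of $k$. For a simple orbit $\gamma$, the iterate $\gamma^k$ is \emph{good} if $\sigma(\gamma^k)=\sigma(\gamma)$. We set $\tau(\gamma)=1$ if $\gamma^2$ is good and $\tau(\gamma)=2$ otherwise. The mean indices of the good iterates of $\gamma$ then form an arithmetic progression with first term $\Delta(\gamma)$ and step $\tau(\gamma)\Delta(\gamma)$.

\subsection{Cylindrical contact homology}
The good orbits of degree $l$ of a contact form $\alpha$ are a basis of a rational vector space $\CC_l$. When $\alpha$ has no orbits of degree $-1$, $0$ or $1$, there is a differential $\partial_l\colon\CC_l\to\CC_{l-1}$ whose homology $\HC_*(M,\xi)$ does not depend on $\alpha$; see \cite{EGH}.

\section{Asymptotically finite contact manifolds}\label{sec:AF}

\subsection{Principal orbits}

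\begin{definition}[\cite{Es}]\label{def:AF}
A sequence of contact forms $\alpha_r$ for $\xi$ is \emph{asymptotically finite} if there are integers $m$ and $d_r\to\infty$ with the following properties.
\begin{itemize}
\item[(AF1)] Each $\alpha_r$ has $m$ distinguished simple orbits $\gamma_1(r),\dots,\gamma_m(r)$, called \emph{principal}.
\item[(AF2)] Every orbit of $\alpha_r$ with degree in $[-d_r,d_r]$ is an iterate of one of them.
\item[(AF3)] Each limit $\Delta_i=\lim_{r\to\infty}\Delta(\gamma_i(r))$ exists.
\item[(AF4)] Each sign $\sigma_i=\sigma(\gamma_i(r))$ is constant in $r$.
\end{itemize}
The manifold $(M,\xi)=\{(M,\alpha_r)\}$ is then called asymptotically finite as well.
\end{definition}

The formula in \cite{Es} assigns a type to each principal sequence, so it is understood that $\tau_i=\tau(\gamma_i(r))$ is also constant in $r$. This can always be arranged by passing to a subsequence.

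\subsection{Proof of Theorem \ref{thm:main}}
Fix $N>2n$ and take any $r$ with $d_r\geq N$. By (AF2) and \eqref{eq:index}, an orbit of $\alpha_r$ with degree in $[2n,N]$ is an iterate of a principal orbit and has mean index in $(0,N+2n)$. So there are finitely many such orbits, and
\[
\dim\HC_l=\dim\CC_l-\rk\partial_l-\rk\partial_{l+1}
\qquad(2n\leq l\leq N).
\]
In the alternating sum all ranks cancel, except for $\rk\partial_{2n}\leq\dim\CC_{2n}$ and $\rk\partial_{N+1}\leq\dim\CC_N$. From the good orbits with degree in $[2n,N]$, discard any $\rk\partial_{2n}$ orbits of degree $2n$ and any $\rk\partial_{N+1}$ orbits of degree $N$. If $\nu_i$ iterates of $\gamma_i(r)$ remain, then
\begin{equation}\label{eq:exact}
E^+(N)=\sum_i\sigma_i\nu_i.
\end{equation}

The mean indices of the good iterates of $\gamma_i(r)$ form a progression with step $s_i=\tau_i\Delta(\gamma_i(r))$. By \eqref{eq:index}, the number $\nu_i$ counts all terms in $[4n,N-2n]$ and no terms outside $(0,N+2n)$. Hence $\nu_i=0$ if $s_i\leq0$, and
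\begin{equation}\label{eq:count}
\Big|\nu_i-\frac{N}{s_i}\Big|\leq1+\frac{6n}{s_i}\qquad\text{if }s_i>0.
\end{equation}

Now let $r\to\infty$, which does not affect $E^+(N)$. We have $s_i\to\tau_i\Delta_i$, and under (Z), for large $r$, the step $s_i$ is positive exactly when $\Delta_i$ is. So \eqref{eq:exact} and \eqref{eq:count} give
\[
\Big|E^+(N)-N{\sum}^{+}\frac{\sigma_i}{\tau_i\Delta_i}\Big|
\leq{\sum}^{+}\Big(1+\frac{6n}{\tau_i\Delta_i}\Big).
\]
This proves \eqref{eq:MEC} and \eqref{eq:rate} for $\chi^+$. For $\chi^-$, reflect all intervals in the origin and replace $s_i$ by $-s_i$; the two surviving ranks are then $\rk\partial_{-N}$ and $\rk\partial_{1-2n}$.

It remains to see that (Z) is automatic for $n\leq3$. If $\Delta_i=0$, then for large $r$ the degree of $\gamma_i(r)$ lies in $[-2,2]$ by \eqref{eq:index}. It must equal $\pm2$, so $\sigma_i=1$. Take $N=6n+1$ in \eqref{eq:exact}. The terms with $\Delta_i\neq0$ stay bounded as $r\to\infty$. The other terms are non-negative, so they stay bounded too. But \eqref{eq:count} gives $\nu_i\geq1/s_i-1$ whenever $s_i>0$. Thus $\Delta_i=0$ forces $s_i\leq0$ for large $r$, and the same argument with $E^-$ forces $s_i\geq0$. \qed

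\begin{remark}\label{rmk:one-sided}
For $\chi^+$ alone, the proof needs only that, for infinitely many $r$, we have $\Delta(\gamma_i(r))\leq0$ for all $i$ with $\Delta_i=0$. For $\chi^-$ the inequality is reversed.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Ellipsoids]\label{ex:ellipsoid}
Let $\lambda_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, and let $\alpha_E$ be its restriction to $\{\pi\sum c_j|z_j|^2=1\}\subset\comp^n$, where the $c_j>0$ are rationally independent. The simple closed orbits are the $n$ coordinate circles, with mean indices $2(c_1+\dots+c_n)/c_j$. All their iterates are non-degenerate and have even degree at least $2n-2$. Theorem \ref{thm:main}, applied to the constant sequence, gives the well-known value $\chi^+(S^{2n-1},\xi_{\mathrm{st}})=1/2$.
\end{example}

To prove Theorem \ref{thm:sharp}, we modify $\alpha_E$ near one point so as to create two invariant lens spaces $S^3/\Z_p$, each containing two simple closed orbits. On each lens space the reciprocal mean indices add up to about $p/2$, whatever the frequencies of the flow (cf.\ \cite{AM}), and the two contributions cancel. As $p\to\infty$, one mean index on each lens space tends to zero. These two orbits drop out of \eqref{eq:MEC}, and the other two do not cancel.

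The use of a compactly supported modification is inspired by the Reeb traps of Geiges, R\"ottgen and Zehmisch \cite{GRZ}. The control of the remaining orbits by long return times is borrowed from the study of subcritical surgery in \cite{Es,Yau}.

\subsection{Rotation of Lagrangian subspaces}
Let $\Lambda(\xi)$ be the bundle of Lagrangian subspaces of a contact structure $\xi$ on a connected manifold $Y$. A \emph{phase} is a map $\Lambda(\xi)\to S^1$ homotopic on each fibre to the Maslov map $\det^2$. A Reeb flow, or a time change of one, acts on $\Lambda(\xi)$, since $\xi$ is the quotient of $TY$ by the flow direction. Let $\rho(L,T)\in\real$ be the number of turns made by the phase of $L$ in time $T$. It is additive under concatenation of trajectories.

Call a trivialization of $\xi$ along a closed orbit \emph{adapted} if the phase of a constant Lagrangian subspace has winding number zero. This condition determines the trivialization up to homotopy, and it holds for a trivialization coming from a capping disc. We compute all indices in adapted trivializations, and we use three facts.

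\begin{itemize}
\item[(R1)] For a closed orbit $\gamma$ of period $T$ and any $L$ over a point of $\gamma$, we have $\Delta(\gamma)=\lim_k\rho(L,kT)/k$. This is a standard description of the mean index; see \cite{BG}.

\item[(R2)] If $\pi_1(Y)$ is finite, the ratio of two phases has a continuous logarithm, because the induced homomorphism $\pi_1(\Lambda(\xi))\to\Z$ factors through $\pi_1(Y)$. A change of phase then preserves the adapted trivializations, and it changes $\rho$ by a bounded amount on trajectories in a given compact set.

\item[(R3)] Let $Y=\{G=1\}\subset\comp^n$ be transverse to a Liouville field, and use the flow of $X_G=i\nabla G$. Put $\widehat L=L\oplus\real X_G$. Then $\det^2\widehat L$ is a phase, and
\[
\dot\rho=\tfrac1\pi\tr\big(\Hess G|_{\widehat L}\big).
\]
Indeed, a frame $U$ of $\widehat L$ moves by $\dot U=i(\Hess G)U$, and when $U$ is orthonormal, $\arg\det U$ has derivative $\operatorname{Im}\tr(U^*\dot U)$. If the Hessian is that of $\pi\sum c_j|z_j|^2$, then $\dot\rho=2\sum c_j$ for every $L$, since an orthonormal frame of $\widehat L$ is unitary.
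\end{itemize}

\subsection{A flow with two invariant lens spaces}
Let $n\geq4$ and $p\geq2$. Set
\[
X=(\comp^2\setminus\{0\})/\Z_p,\qquad V=X\times\comp^{n-3},
\]
where the generator of $\Z_p$ acts by $(\zeta_1,\zeta_2)\mapsto(e^{2\pi i/p}\zeta_1,e^{-2\pi i/p}\zeta_2)$. Write points of $V\times\comp$ as $(\zeta,w)$, with $w=(u,x+iy)\in\comp^{n-3}\times\comp$. We use the Liouville form $\lambda=\lambda_0-y\,dx$, where $\lambda_0$ is the radial form on $V$. Its Liouville field $Z$ is the sum of $y\,\partial_y$ and half the radial field of $V$.

Choose $h\colon\comp^{n-2}\to\real$ which equals $y$ outside a closed ball $K$ centered at $0$ and has exactly two critical points $w_0$ and $w_1$, non-degenerate and of Morse indices $0$ and $1$. This is the birth of a cancelling pair \cite[Lemma 8.2]{Mi}. Replacing $h(w)$ by $\eps h(w/\eps)$ and $K$ by $\eps K$, we may assume that $|y|$, $|h|$ and $|dh(Z)|$ are at most $1/8$ on $K$. Let $\psi$ be a cut-off function with values in $[0,1]$, supported in $K$, equal to $1$ near $w_0$ and to $0$ near $w_1$. Fix a rational $\eta>0$ so small that $\eta|d\psi(Z)|\leq1/8$ and that, for $0\leq c\leq2$, the only critical points of $h+c\eta\psi$ are $w_0$ and $w_1$. These choices do not depend on $p$.

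Put $a_0=1+\eta$, $a_1=1$, $b=p+\sqrt2$ and $Q=\pi|\zeta_1|^2+\pi b|\zeta_2|^2$. For $R\geq p$, let
\[
G=Q+\eta\pi|\zeta_1|^2\psi(w/R)+h(w/R),\qquad \Sigma=\{G=1\}\subset V\times\comp.
\]
Since $\Z_p\subset\mathrm{SU}(2)$, the phase in (R3) descends to the quotient.

\begin{lemma}\label{lem:model}
The pair $(\Sigma,\lambda)$ is isomorphic to $(V\times\real,e^g(\lambda_0+dt))$ for a compactly supported function $g$. Given $D\geq2$, the flow of $X_G$ on $\Sigma$ has the following properties for all large $R$.
\begin{enumerate}
\item[(i)] We have $\dot\rho\geq1$ everywhere.
\item[(ii)] Every closed orbit with $\Delta\leq D$ is non-degenerate, has degree at least $3$, and is an iterate of one of four simple orbits $\gamma_j,\gamma_j'$, where $j=0,1$.
\item[(iii)] The orbits $\gamma_j,\gamma'_j$ and their double covers are non-degenerate with sign $(-1)^j$. Moreover, with errors uniform in $p$,
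\[
\Delta(\gamma_j)=\frac{2(a_j+b)}{pa_j}+O(R^{-2}),\qquad
\Delta(\gamma'_j)=\frac{2(a_j+b)}{pb}+O(R^{-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0=Q+y/R$ and $G_s=(1-s)G_0+sG$ for $s\in[0,1]$. At a point of $\{G_s=1\}$ with $w\notin RK$, we have $G_s=G_0$ and $dG_s(Z)=1$. If $w\in RK$, the part of $G_s$ which is quadratic in $\zeta$ lies in $[7/8,9/8]$. Then $\zeta$ lies in a compact subset of $X$, we have $\pi|\zeta_1|^2\leq2$, and
\[
dG_s(Z)\geq\tfrac78-\tfrac28-\tfrac18>0.
\]
So sliding along $Z$ gives a compactly supported isotopy from $\{G_0=1\}$ to $\Sigma$, which multiplies $\lambda$ by a positive function. Furthermore, if $\varphi_Q^t$ is the flow of $X_Q$, the map
\[
(\zeta,u,t)\mapsto\big(\varphi_Q^t(\zeta),\,u,\,-t/R+iR(1-Q(\zeta))\big)
\]
identifies $V\times\real$ with $\{G_0=1\}$ and pulls $\lambda$ back to $\lambda_0+Q\,dt+(1-Q)\,dt$. This proves the first assertion.

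Along $\Sigma$, the $\zeta\zeta$-block of $\Hess G$ is the complex diagonal matrix with entries $2\pi(1+\eta\psi)$ and $2\pi b$, and the other blocks are $O(1/R)$. By (R3), $\dot\rho=2(1+\eta\psi+b)+O(1/R)$, which gives (i).

By (i) and (R1), a closed orbit with $\Delta\leq D$ has period at most $D$. The quantity $c=\pi|\zeta_1|^2$ is conserved, and $w$ follows the Hamiltonian flow of $(h+c\eta\psi)(w/R)$. Since $\dot x=-1/R$ outside $RK$, the curve $w$ meets $RK$, and so $c\leq2$. The vector field moving $w$ therefore has Lipschitz constant $\ell=O(R^{-2})$. By Yorke's theorem \cite{Yo}, a non-constant periodic orbit of an $\ell$-Lipschitz vector field on Euclidean space has period at least $2\pi/\ell$. Hence, for large $R$, the curve $w$ is constant, equal to $Rw_0$ or $Rw_1$.

Over $Rw_j$, the flow rotates $\zeta_1$ and $\zeta_2$ with the rationally independent frequencies $a_j$ and $b$. Its only simple closed orbits are the two coordinate circles $\gamma_j$ and $\gamma_j'$, whose periods in the quotient are $T=1/(pa_j)$ and $T=1/(pb)$.

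Near these orbits $\psi$ is constant, so the transverse linearized flow splits into a planar part and a part on $\comp^{n-2}$. Frame the plane by $e^{-2\pi ia_jt}\partial_{\zeta_2}$ along $\gamma_j$ and by $e^{-2\pi ibt}\partial_{\zeta_1}$ along $\gamma'_j$. These frames close up in the quotient, and together with the constant frame of $\comp^{n-2}$ they are adapted. The planar part becomes the rotation by $2\pi(a_j+b)t$, and $(a_j+b)T$ is irrational. The other part is generated by the non-degenerate matrix $R^{-2}\Hess h(w_j)$. This gives the mean indices in (iii).

For large $R$ and times in $(0,D]$, the second part is non-degenerate, and its Conley--Zehnder index is half the signature of the Hessian, namely $n-2-j$. So for $kT\leq D$ the $k$th iterate is non-degenerate, of degree
\[
\big(2\lfloor k(a_j+b)T\rfloor+1\big)+(n-2-j)+(n-3).
\]
This number has the parity of $j$ and is at least $2n-4-j\geq3$. Since $2T\leq D$, both (ii) and (iii) follow.
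\end{proof}

We now move this flow into a space which does not depend on $p$. Give $(\comp^{n-1}\times\real,\ker(\lambda_0+dt))$ the \emph{standard phase}, obtained by projecting to $\comp^{n-1}$ and applying $\det^2$.

\begin{lemma}\label{lem:box}
Let $R$ be as in Lemma \textup{\ref{lem:model}}. There is a form $\beta=e^g(\lambda_0+dt)$ on $\comp^{n-1}\times\real$, with $g$ supported in the interior of a compact box $B=\text{ball}\times\text{interval}$, whose closed orbits correspond to those of $\Sigma$, with the same return maps and indices. For some $\kappa,A>0$, every Reeb trajectory of duration $T$ in $B$ satisfies
\begin{equation}\label{eq:positive}
\rho(L,T)\geq\kappa T-A.
\end{equation}
\end{lemma}

\begin{proof}
Let $P\subset V$ be the product of a closed spherical shell in $X$ and a closed ball, so large that the function $g$ of Lemma \ref{lem:model} is supported in the interior of $P\times\real$. We first embed $P$ symplectically into $\comp^{n-1}$.

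The map $F(\zeta)=(\zeta_1^p,\zeta_2^p,\zeta_1\zeta_2)$ identifies $X$ with $\{z_1z_2=z_3^p\}\setminus\{0\}\subset\comp^3$. The functions $|\zeta|^2$ and $|F|^2$ on $X$ are strictly plurisubharmonic and increase along rays. By linear interpolation and Gray's theorem, the link of this singularity is contactomorphic to $S^3/\Z_p$. By Gray's theorem again, so is the boundary of the Liouville domain
\[
W=\{z_1z_2-z_3^p=\delta,\ |z|\leq1\}
\]
for small $\delta>0$. The completion $\widehat W$ thus contains the symplectization $X$ of $S^3/\Z_p$, and $P\subset\widehat W\times\comp^{n-3}$. Being a regular level of a holomorphic function, $W$ has trivial normal bundle in $\comp^3$, and hence in $\comp^{n-1}\supset\comp^3$. By the symplectic neighborhood theorem, the product of $W$ with a small ball in $\comp^{n-3}$ embeds symplectically into $\comp^{n-1}$. The backward Liouville flow of $\widehat W\times\comp^{n-3}$ takes $P$ into this product. It scales the symplectic form by a constant, which we undo by a dilation of $\comp^{n-1}$. This gives a symplectic embedding $\iota\colon P\to\comp^{n-1}$.

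Since $\pi_1(P)=\Z_p$, we have $\iota^*\lambda_0=\lambda_0-df$ for some function $f$. The embedding $(v,t)\mapsto(\iota(v),t+f(v))$ preserves $\lambda_0+dt$. Transport $g$ by it and extend by zero to define $\beta$. The set $\iota(P)\times\real$ is invariant under the Reeb flow, and outside it the Reeb field is $\partial_t$. So the closed orbits are those of $\Sigma$, and their indices agree by (R2), applied to $P\times\real$.

On the compact set $B\cap(\iota(P)\times\real)$, the Reeb and Hamiltonian times are comparable, and \eqref{eq:positive} follows from Lemma \ref{lem:model}(i) and (R2). On the rest of $B$, we have $\rho=0$ and $T$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Fix $p\geq2$, put $D=p+2$, and take $\beta$ from Lemma \ref{lem:box}. Choose a non-periodic point $q$ of the ellipsoid in Example \ref{ex:ellipsoid}, and Darboux coordinates centered at $q$ in which $\alpha_E=\lambda_0+dt$. By (R2), we may choose a phase on the sphere which is standard near $q$. By (R2) and (R3), after adjusting $\kappa$ and $A$, inequality \eqref{eq:positive} also holds for all trajectories of $\alpha_E$.

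The map $\Phi_\eps(z,t)=(\eps z,\eps^2t)$ preserves the standard phase and multiplies $\lambda_0+dt$ by $\eps^2$. For small $\eps$, the box $B_\eps=\Phi_\eps(B)$ misses the closed orbits of $\alpha_E$. Let $\alpha$ equal $\eps^2(\Phi_\eps)_*\beta$ on $B_\eps$ and $\alpha_E$ elsewhere. This is a contact form for $\xi_{\mathrm{st}}$. The rescaling only speeds up the flow, so \eqref{eq:positive} holds in $B_\eps$ with the same constants.

A trajectory which leaves $B_\eps$ needs time at least $t_\eps$ to come back, where $t_\eps\to\infty$ as $\eps\to0$. Indeed, it must first leave the chart, so a bounded sequence of return times would accumulate at a positive period of $q$. A trajectory of duration $T$ thus splits into at most $2T/t_\eps+3$ pieces, each satisfying \eqref{eq:positive}. For small $\eps$, all trajectories of $\alpha$ therefore satisfy
\begin{equation}\label{eq:global}
\rho(L,T)\geq\kappa T/2-3A.
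\end{equation}
By (R1), a closed orbit which meets both $B_\eps$ and its complement has $\Delta\geq\kappa t_\eps/2$. Fix $\eps$ so that this exceeds $D$. Then every closed orbit of $\alpha$ with $\Delta\leq D$ is non-degenerate, has degree at least $3$, and is an iterate of one of $n+4$ simple orbits: the $n$ orbits of the ellipsoid and the four orbits of Lemma \ref{lem:model}.

These properties persist under $C^\infty$-small perturbations of $\alpha$ with the same kernel. To see this, use \eqref{eq:global} and the compactness of $\Lambda(\xi_{\mathrm{st}})$ to find $T_0$ such that $\rho(L,T_0)\geq1$ for all $L$ and all nearby forms. Their closed orbits with $\Delta\leq D$ then have period at most $DT_0$. By the Arzel\`a--Ascoli theorem and the continuity of $\Delta$, such orbits are close to orbits of $\alpha$ with $\Delta\leq D$. The latter are finite in number and non-degenerate, so each has a unique continuation. This continuation has the same degree and is an iterate of the continuation of the underlying simple orbit.

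Non-degenerate forms are dense. Let $\alpha_p$ be one so close to $\alpha$ that, in addition, the $n+4$ simple orbits keep their signs and types, and their mean indices change by less than $1/p$. Declare these orbits principal. By \eqref{eq:index}, an orbit of degree at most $p$ has $\Delta<D$. Hence (AF2) holds with $d_p=p$, and there are no orbits of degree $-1$, $0$ or $1$.

All the types equal $1$, and the signs do not depend on $p$. By Lemma \ref{lem:model}(iii), as $p\to\infty$ the mean index of $\gamma_j$ tends to $2/a_j$, while that of $\gamma'_j$ tends to $0$. So the sequence $\alpha_p$ is asymptotically finite, and
\[
{\sum}^{+}\frac{\sigma_i}{\tau_i\Delta_i}
=\frac12+\frac{a_0}{2}-\frac{a_1}{2}=\frac{1+\eta}{2}.
\]
On the other hand, $\chi^+(S^{2n-1},\xi_{\mathrm{st}})=1/2$ by Example \ref{ex:ellipsoid}. \qed

\end{document}
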